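# Three atoms suffice for the undecidability of first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability of first-order sentences without equality or function symbols has been known since the 1970s to be decidable for two atomic subformulas and undecidable for four. We prove that it is undecidable for three. The single matrix $C\leftrightarrow\neg(A\vee B)$ gives a conservative reduction class with either of the prefixes $\forall\exists\forall^*$ and $\forall^*\exists$. This completes the classification of the decision problem by prefix and number of atoms. We also answer two questions of Nakamura on bounded numbers of occurrences. Every such fragment of Tarski's calculus of relations is decidable, but this fails for the equally expressive three-variable logic.

## 1. Introduction

### Previous results

Call a sentence *pure* if it is prenex and contains no equality, constants or function symbols. Its *atoms* are its distinct atomic subformulas. Predicates may have any arity.

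Satisfiability of pure sentences with at most two atoms is decidable (Dreben and Goldfarb [3]; see also [8]). Lewis and Goldfarb [8] proved undecidability for five atoms with prefix $\forall\exists\forall^*$, and for six atoms with prefix $\forall^*\exists$. Goldfarb lowered five to four [5, 7]. When function symbols are allowed, four atoms suffice even for Horn sentences [2, 6]. To my knowledge, the case of three atoms has remained open.

Nakamura [11] studied the corresponding restriction of the calculus of relations, in which a term has at most $k$ occurrences of relation variables. He proved that equivalence is decidable if the alternation between relative product and relative sum is also bounded. He asked whether this second bound can be removed. He also asked whether first-order logic with equality is decidable when both the number of variables and the number of predicate occurrences are bounded.

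### New results

A class of sentences is a *conservative reduction class* if there is a computable map from all first-order sentences into the class that preserves and reflects both satisfiability and finite satisfiability. Both problems are then undecidable for the class.

**Theorem 1.** Consider pure sentences with one predicate $P$ and a matrix of the form
$$P(\bar c)\leftrightarrow\neg\big(P(\bar a)\vee P(\bar b)\big),$$
where $\bar a,\bar b,\bar c$ are lists of variables. Those with prefix $\forall\exists\forall^*$ form a conservative reduction class. So do those with prefix $\forall^*\exists$.

The number of atoms and the two prefixes are optimal.

**Corollary 2.** Let $\Pi$ be a set of prefixes closed under deleting quantifiers. Satisfiability of pure sentences with prefix in $\Pi$ and at most $k$ atoms is undecidable if and only if $k\ge3$ and $\Pi$ includes $\forall\exists\forall^*$ or $\forall^*\exists$.

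The next two theorems answer Nakamura's questions.

**Theorem 3.** There is a constant $c$ such that every term of the calculus of relations with $k$ variable occurrences is equivalent to a term of size at most $c(k+1)$. Hence, over a finite set of variables and for each fixed $k$, the terms with at most $k$ variable occurrences fall into finitely many equivalence classes, and their equational theory is decidable.

**Theorem 4.** For some $k$, satisfiability is undecidable for three-variable sentences with equality that have at most $k$ occurrences of predicates, all unary or binary.

Theorem 4 does not count equality atoms, just as Theorem 3 does not count the identity constant. If they were counted, the fragment would be finite up to equivalence and renaming.

### Method

We first express a sentence by a system of NOR equations over many predicates. We then pack all these predicates into one predicate $P$. An argument tuple of $P$ begins with a control list, and the position where that list first changes value names a predicate. The equations are ordered so that a single list of variables selects the same equation in all three atoms. This is similar in spirit to merging several identities into one in universal algebra.

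Without equality or constants, we cannot prevent a control list from being constant. Two further arguments of $P$ deal with this case. They are the only place where the matrices for the two prefixes differ.

## 2. A system of NOR equations

Write $p\downarrow q$ for $\neg(p\vee q)$. We use the following classical theorem [1, Chapter 3]: the pure sentences
$$\varphi=\forall u\,\exists v\,\forall\bar z\;\psi(u,v,\bar z)$$
with a single binary predicate $R$ (Denton's class) form a conservative reduction class. Fix such a $\varphi$.

### A normal form

If $\psi$ holds when all its atoms are true, or when all are false, then $\varphi$ has a one-element model. In that case replace $\varphi$ by $\forall u\exists v\,(R(u,u)\wedge\neg R(u,v))$, which also has a finite model. We may therefore assume that every valuation satisfying $\psi$ makes some atom true and some atom false.

Call $R(\bar p)\wedge\neg R(\bar q)$ a *leaf*, where $\bar p,\bar q$ are pairs of variables. Each satisfying valuation is described by a conjunction of leaves. Thus $\psi$ is equivalent to a formula built from leaves by $\wedge$ and $\vee$. If there is no satisfying valuation, use one leaf with $\bar p=\bar q$.

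Using
$$p\wedge q\equiv(p\downarrow p)\downarrow(q\downarrow q),\qquad p\vee q\equiv(p\downarrow q)\downarrow(p\downarrow q),$$
and padding with $p\equiv p\wedge p$, rewrite $\psi$ as a complete binary $\downarrow$-tree of some depth $d$ over leaves. Let $\ell(u,v,\bar z)$ list the $4\cdot2^d$ arguments of its leaves from left to right.

For any binary relation $R$, define relations $R_i$ of arity $4\cdot2^{d-i}$ by
$$R_d(\bar p,\bar q)=R(\bar p)\wedge\neg R(\bar q),\qquad R_i(\bar p,\bar q)=R_{i+1}(\bar p)\downarrow R_{i+1}(\bar q)\quad(0\le i<d).$$
Then $\psi$ is equivalent to $R_0(\ell(u,v,\bar z))$.

### The equations

Introduce $n=d+8$ predicate symbols, numbered $1,\dots,n$ in the order
$$W,\ T,\ F,\ S,\ V_0,\dots,V_d,\ G_0,\ G_1,\ G_2 .$$
The symbols $W,T,F$ are nullary, $S,G_0,G_1,G_2$ are binary, and $V_i$ has the arity of $R_i$. Put $g=d+4$ and $m=d+6$, and consider this table.

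| row $e$ | $A_e$ | $B_e$ | $C_e$ |
|---|---|---|---|
| $1$ | $T$ | $W$ | $W$ |
| $2$ | $S(x,y)$ | $F$ | $T$ |
| $3$ | $V_0(\ell(u,v,\bar z))$ | $S(u,v)$ | $F$ |
| $4+i$, for $0\le i<d$ | $V_{i+1}(\bar p)$ | $V_{i+1}(\bar q)$ | $V_i(\bar p,\bar q)$ |
| $g$ | $G_1(\bar q)$ | $G_0(\bar p)$ | $V_d(\bar p,\bar q)$ |
| $g+1$ | none | $G_1(\bar p)$ | $G_0(\bar p)$ |
| $m$ | none | $G_2(\bar p)$ | $G_1(\bar p)$ |

The lists $\bar p,\bar q$ consist of distinct variables and are chosen afresh in each row, so different rows share no variables. The *equation of row $e$* is $C_e\leftrightarrow(A_e\downarrow B_e)$, where a missing entry counts as false.

The construction depends on the following property of the table:

> In each column, the symbol numbers strictly increase from top to bottom.

**Lemma 5.** If $\varphi$ has a model, then there are a nonempty set $U$, a map $f:U\to U$ without fixed points, and an interpretation of the $n$ symbols such that the equation of row 2 holds whenever $y=f(x)$ and all other equations hold identically. If $\varphi$ has a finite model, $U$ can be taken finite.

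*Proof.* Take a model with Skolem function $f_0$. Replace each element $a$ by two copies $(a,0),(a,1)$, and let $R$ ignore the second coordinate. Then $f(a,i)=(f_0(a),1-i)$ is a Skolem function without fixed points.

Let $T$ be true and $W,F$ false. Let $S(u,v)$ mean $v\ne f(u)$. Put $V_i=R_i$, $G_1=R$ and $G_0=G_2=\neg R$. Row 3 holds because either $v\neq f(u)$ or $\psi(u,v,\bar z)$ is true. The other rows are immediate. ∎

## 3. Packing each column into one atom

Take new variables $t_0,\dots,t_m$. For each column $K\in\{A,B,C\}$ we define two lists of variables.

- The *control list* is $\tau_K=(t_{\nu(0)},\dots,t_{\nu(n)})$. Here $\nu(j)$ is the number of entries of column $K$ whose symbol has number at most $j$.
- The *data list* $\delta_K$ has one block for each of the $n$ symbols, of length equal to its arity. If the symbol occurs in column $K$, the block is its argument list there. Otherwise the block consists of new variables.

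The block of $S$ is $(x,y)$ in $\delta_A$, is $(u,v)$ in $\delta_B$, and is a pair $X$ of new variables in $\delta_C$. The variables $x,y$ occur nowhere else in these lists. The variables $u,v$ occur nowhere else in $\delta_B$, and do not occur in $\delta_C$.

The predicate $P$ takes a control list, a *middle pair* and a data list. With three more new variables $r,s,w$, define
$$\Phi_1=\forall x\,\exists y\,\forall\cdots\ \Big[P(\tau_C;\,t_0,t_m;\,\delta_C)\leftrightarrow\big(P(\tau_A;\,t_0,t_g;\,\delta_A)\downarrow P(\tau_B;\,x,y;\,\delta_B)\big)\Big],$$
$$\Phi_2=\forall x\,\forall\cdots\,\exists y\ \Big[P(\tau_C;\,s,w;\,\delta_C)\leftrightarrow\big(P(\tau_A;\,y,t_m;\,\delta_A)\downarrow P(\tau_B;\,w,r;\,\delta_B)\big)\Big].$$
In both sentences every variable except $y$ is universal. We refer to the three atoms as the $A$-atom, the $B$-atom and the $C$-atom.

Sections 4 and 5 show that each $\Phi_i$ has a model, or a finite model, exactly when $\varphi$ does. This proves Theorem 1. The rest of this section contains the parts common to both arguments.

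### Selecting a row

The *index* of a nonconstant list $(a_0,a_1,\dots)$ is the least $j$ with $a_j\ne a_0$.

Suppose the entry $K_e$ exists and its symbol has number $j$. Since the column is strictly increasing,
$$\nu(j)=e,\qquad\text{and}\qquad\nu(i)<e\iff i<j.\tag{1}$$
Consequently, if the values of $\bar t=(t_0,\dots,t_m)$ have index $e$, then those of $\tau_K$ have index $j$. The list $\tau_A$ contains only $t_0,\dots,t_g$, so it is constant when $\bar t$ has index $e>g$.

### From the equations to $P$

Given the interpretation from Lemma 5, define $P$ on tuples with nonconstant control list by the following rule:

> If the control list has index $j$, evaluate symbol number $j$ on data block number $j$.

By (1), this has the following consequence.
$$\text{If $\bar t$ has index $e$ and $K_e$ exists, the $K$-atom has the truth value of $K_e$.}\tag{2}$$
It will remain to define $P$ on tuples with constant control list.

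### From $P$ to the equations

Conversely, let $P$ be any relation of the right arity on a set $U$. Fix $o,\iota\in U$ and put $\mathbf o=(o,o)$. For the symbol $H$ with number $j$, and for pairs $\rho,Y\in U^2$, write
$$H(\bar a)[\rho,Y]=P(o^{\,j}\iota^{\,n+1-j};\ \rho;\ \delta),$$
where $\delta$ has $\bar a$ in the block of $H$, has $Y$ in the block of $S$, and has $o$ everywhere else. We omit $\bar a$ if $H$ is nullary or $H=S$. Similarly, write
$$*[\rho,Y]=P(o^{\,n+1};\ \rho;\ \delta),$$
where $\delta$ has $Y$ in the block of $S$ and $o$ everywhere else.

To *activate row $e$* means to make the following partial assignment:

- $t_0,\dots,t_{e-1}$ receive $o$, and $t_e,\dots,t_m$ receive $\iota$;
- every variable of the data lists receives $o$, except for $x$, $y$, the variables in $X$, and the variables of row $e$.

In particular, $(u,v)=\mathbf o$ unless $e=3$. By (1), the three atoms then become
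$$A_e[\rho_A,(x,y)],\qquad B_e[\rho_B,(u,v)],\qquad C_e[\rho_C,X],\tag{3}$$
where $\rho_A,\rho_B,\rho_C$ are their middle pairs. For $e>g$, read $*$ in place of $A_e$.

**Lemma 6.** Let $\rho_0\in\Gamma\subseteq U^2$. Suppose that the following holds for each row $e\ge4$, all values of its variables, all $\rho\in\Gamma$ and all $X\in U^2$:

- if $e>g$, then $C_e[\rho,X]=\neg B_e[\rho_0,\mathbf o]$;
- if $e\le g$, then $C_e[\rho,X]=A_e[\rho',Y]\downarrow B_e[\rho_0,\mathbf o]$ for some $\rho'\in\Gamma$ and $Y\in U^2$.

Define $R(\bar p)=\neg G_2(\bar p)[\rho_0,\mathbf o]$. Then $V_0(\bar a)[\rho,X]=R_0(\bar a)$ for all $\bar a$, all $\rho\in\Gamma$ and all $X$.

*Proof.* Go up the table from row $m$ to row 4. The rows show in turn that, for every $\rho\in\Gamma$ and every $X$, the symbols $G_1,G_0,V_d,\dots,V_0$ evaluated at $[\rho,X]$ are the relations $R,\neg R,R_d,\dots,R_0$. ∎

## 4. The prefix $\forall\exists\forall^*$

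### A model of $\varphi$ gives a model of $\Phi_1$

Take $U$ and $f$ from Lemma 5, and choose $y=f(x)$. On tuples with constant control list, let $P$ hold exactly when the two entries of the middle pair differ. There are three cases.

- If $\bar t$ has index $e\le g$, then by (2) the matrix is the equation of row $e$.
- If $\bar t$ has index $e>g$, then $\tau_A$ is constant and $t_0=t_g$. The $A$-atom is false, and the matrix is again the equation of row $e$.
- If $\bar t$ is constant, the $B$-atom is true because $x\ne f(x)$. The $C$-atom is false because $t_0=t_m$.

The matrix holds in each case.

### A model of $\Phi_1$ gives a model of $\varphi$ on the same domain

Let $f$ be a Skolem function for $y$. Fix any element $o$, and put $\iota=f(o)$ and $\kappa=(o,\iota)$.

Give $X$ the value $\kappa$ and all other universal variables the value $o$. The $A$-atom and the $C$-atom are then both $*[\mathbf o,\kappa]$. They cannot both be true, so $*[\mathbf o,\kappa]$ is false.

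Activating a row $e\le g$ gives, by (3),
$$C_e[\kappa,X]=A_e[\kappa,(x,f(x))]\downarrow B_e[(x,f(x)),(u,v)]\tag{4}$$
for all $x$ and $X$. Activating a row $e>g$ with $x=o$ gives
$$C_e[\kappa,X]=*[\mathbf o,\kappa]\downarrow B_e[\kappa,\mathbf o]=\neg B_e[\kappa,\mathbf o].$$
Together with (4) for $x=o$, this shows that Lemma 6 applies with $\Gamma=\{\kappa\}$. Let $R$ be the relation it defines. Now apply (4) to the first three rows.

1. Row 1, with $x=o$ and $X=\mathbf o$, reads $W[\kappa,\mathbf o]=T[\kappa,\kappa]\downarrow W[\kappa,\mathbf o]$. This forces $T[\kappa,\kappa]$ to be true.
2. Row 2, with $X=\kappa$, now shows that $S[\kappa,(x,f(x))]$ is false for every $x$. Taking $x=o$, it also shows that $F[\kappa,\mathbf o]$ is false.
3. Row 3, with $x=o$, $X=\mathbf o$ and $(u,v)=(a,f(a))$, reads
$$F[\kappa,\mathbf o]=V_0(\ell(a,f(a),\bar z))[\kappa,\kappa]\downarrow S[\kappa,(a,f(a))].$$
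The left side and the second operand are false, so the first operand is true.

By Lemma 6, $\psi(a,f(a),\bar z)$ holds for all $a$ and $\bar z$. Thus $R$ satisfies $\varphi$.

## 5. The prefix $\forall^*\exists$

### A model of $\varphi$ gives a model of $\Phi_2$

Take $U$ and $f$ from Lemma 5. On tuples whose control list is constantly $c$, let $P$ hold exactly when the middle pair has the form $(c',c)$ with $c'\ne c$.

The variable $y$ occurs only in the $A$-atom. Given values of all the other variables, choose it as follows.

- If $\bar t$ has index $e\le g$, take $y=f(x)$. By (2), the matrix is the equation of row $e$.
- If $\bar t$ has index $e>g$, take $y=t_0$. The $A$-atom is false, and the matrix is the equation of row $e$.
- If $\bar t$ is constantly $c$ and the $C$-atom is false, take $y=f(c)$. The $A$-atom is then true.
- If $\bar t$ is constantly $c$ and the $C$-atom is true, then $w=c$, so the $B$-atom is false. Take $y=c$, which makes the $A$-atom false too.

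The matrix holds in each case.

### A model of $\Phi_2$ gives a model of $\varphi$ on the same domain

Fix any element $o$. Give every universal variable the value $o$, and let $\iota$ be a witness for $y$. The $B$-atom and the $C$-atom coincide, which forces the $A$-atom to be true. That is, $*[(\iota,o),(o,\iota)]$ holds.

Next put $w=v=\iota$, leave $s$ and $X$ arbitrary, and give all other universal variables the value $o$. The $B$-atom is now $*[(\iota,o),(o,\iota)]$. The $C$-atom must therefore be false:
$$*[(s,\iota),X]\ \text{ is false for all $s$ and $X$.}\tag{5}$$

Activate a row $e$. By (3), for all values of $r,s,w,x,X$ and of the universal variables of the row, there is a $y$ such that
$$C_e[(s,w),X]=A_e[(y,\iota),(x,y)]\downarrow B_e[(w,r),(u,v)].\tag{6}$$
For $e>g$ the first operand is false, by (5). Taking $w=r=\iota$, we see that Lemma 6 applies with $\Gamma=U\times\{\iota\}$ and $\rho_0=(\iota,\iota)$. Let $R$ be the relation it defines. Now apply (6) to the first three rows.

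1. In row 1 take $r=s=w=o$ and $X=\mathbf o$. The two occurrences of $W$ coincide. Hence $T[(s_0,\iota),X_0]$ is true for some $s_0$ and $X_0$.
2. In row 2 take $s=s_0$, $w=\iota$ and $X=X_0$. Both operands must be false. Thus $F[(\iota,r),\mathbf o]$ is false for every $r$. Also, for every $a$ there is a $b$ such that $S[(b,\iota),(a,b)]$ is false.
3. Fix such $a$ and $b$, and let $\bar z$ be arbitrary. In row 3 take $(u,v)=(a,b)$, $w=b$, $r=s=\iota$, $x=o$ and $X=\mathbf o$. For some $y$,
$$F[(\iota,b),\mathbf o]=V_0(\ell(a,b,\bar z))[(y,\iota),(o,y)]\downarrow S[(b,\iota),(a,b)].$$
The left side and the second operand are false, so the first operand is true.

By Lemma 6, $\psi(a,b,\bar z)$ holds. Since $b$ was chosen before $\bar z$, the relation $R$ satisfies $\varphi$. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Theorem 1 gives the undecidable cases. The case $k\le2$ is decidable by [3].

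In the remaining cases, $\Pi$ omits $\forall\exists\forall^j$ and $\forall^j\exists$ for some $j$. Prefixes of the form $\exists^*\forall^*$ belong to the decidable Bernays–Schönfinkel class [1]. Every other prefix in $\Pi$ has a universal quantifier before its last existential one. It therefore has fewer than $j$ universal quantifiers on each side of that existential quantifier.

It remains to treat sentences with boundedly many atoms and boundedly many universal quantifiers. Their decidability is due to Lewis (see [8]), and we recall the reason.

Skolemize the sentence. For any two atoms, possibly the same, consider the condition that their ground instances at $\bar a$ and at $\bar b$ coincide. This condition is either false or a conjunction of equations of the forms
$$a_p=b_q,\qquad a_p=h(b_1,\dots,b_l),\qquad b_p=h(a_1,\dots,a_l),$$
where $h$ is a Skolem function. It is false if some variable is equated to terms with different heads. So the conditions involve only boundedly many Skolem functions, of bounded arity.

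Up to renaming these functions, there are finitely many possibilities for the list of conditions and the truth function of the matrix. Two sentences with the same such data are equisatisfiable, by Herbrand's theorem over a common term universe. Hence a finite table decides satisfiability. ∎

## 7. The calculus of relations

Terms denote binary relations on a nonempty set $U$. They are built from variables and the constants $\bot,\top,\mathsf I$ (identity) and $\mathsf D$ (difference). The operations are union, intersection, complement, converse, relative product $R\cdot S$, and relative sum $R\dagger S=\overline{\overline R\cdot\overline S}$. The additional projections of [11] are $(R\cap\mathsf I)\cdot\top$ and $\top\cdot(R\cap\mathsf I)$, so they need no separate treatment. Two terms are *equivalent* if they agree in every structure.

The reduction from $k$ occurrences to one follows [11]. The new ingredient is a uniform bound on the number of relations that one-occurrence terms can produce from a given relation.

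A *local map* optionally takes the converse, and then applies a unary Boolean function $\alpha$ to all off-diagonal entries and a unary Boolean function $\beta$ to all diagonal entries. There are at most 32 local maps, and they are closed under composition.

Put $\sigma(R)=\overline{R\cdot\mathsf D}$. This map makes empty rows full, keeps singleton rows, and makes all other rows empty.

**Lemma 7.** There is an absolute bound on the number of relations obtainable from a given relation by local maps and $\sigma$.

*Proof.* We may assume $|U|\ge5$. A *step* is a map $\sigma\lambda$ with $\lambda$ local. The result of a step is *thin*, meaning that each row is empty, full or a singleton. It suffices to bound the number of relations reachable by steps from a thin relation.

Describe a thin relation $T$ by a triple $(f,\Delta,F)$. The partial function $f$ sends $x$ to $y$ when row $x$ is $\{y\}$ with $y\neq x$. The set $\Delta$ consists of the $x$ whose row is $\{x\}$, and $F$ consists of the $x$ whose row is full.

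*Tame relations.* Call $T$ *tame* if its automorphism group has at most 132 orbits on $U^2$. Steps commute with permutations of $U$. So everything reachable from a tame relation is tame, and there are at most $2^{132}$ such relations. Each of the following conditions implies that $T$ is tame.

(i) $|\operatorname{ran}f|\le4$. Make each point of $\operatorname{ran}f$ a class by itself. Classify the other points by whether their row is empty, full, diagonal, or $\{y\}$ for a given $y\in\operatorname{ran}f$. There are at most 11 classes, and every permutation preserving them is an automorphism. This gives at most $11^2+11$ orbits.

(ii) $f$ is injective and $\operatorname{dom}f\cap\operatorname{ran}f=\emptyset$. Then $f$ is a matching. There are three kinds of unmatched points and three kinds of edges, according to whether the row of the point, or of the head of the edge, is empty, full or diagonal. Components of the same kind can be permuted freely. There are at most $9^2$ orbits of pairs from different components and at most 15 others.

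*Steps whose result is not tame.* Let $T$ be thin, and suppose $T'=\sigma\lambda T=(f',\Delta',F')$ is not tame. By (i), $|\operatorname{ran}f'|\ge5$. For $(x,y)\in f'$, row $x$ of $\lambda T$ is exactly $\{y\}$, so $\alpha$ is not constant.

Suppose $\alpha$ is negation. If $\lambda$ takes no converse, row $x$ of $T$ omits $y$ and contains every point outside $\{x,y\}$, contradicting thinness. If $\lambda$ takes the converse, then $(x,y)\in f'$ implies that $(y,x)\notin T$ and that $(z,x)\in T$ for all $z\notin\{x,y\}$. In particular, $\operatorname{ran}f'$ is disjoint from $F$. Choose $(x,y),(x',y')\in f'$ with $x\ne x'$, and choose $z\in\operatorname{ran}f'\setminus\{x,y,x',y'\}$. Row $z$ of $T$ contains $x$ and $x'$ but is not full, again a contradiction.

So $\alpha$ is the identity, and two cases remain.

(a) *$\lambda$ takes no converse.* For $(x,y)\in f'$, thinness shows that row $x$ of $T$ is $\{y\}$. Hence $\beta(0)=0$, and
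$$f'=f,\qquad\Delta'\in\{\Delta,\emptyset\},\qquad F'=U\setminus(\operatorname{dom}f\cup F\cup\Delta').$$

(b) *$\lambda$ takes the converse.* If $z\in F$, then $f'(x)=z$ for all $x\in\operatorname{dom}f'\setminus\{z\}$, contradicting $|\operatorname{ran}f'|\ge5$. So $F=\emptyset$. It follows that $f'\subseteq f^{-1}$, so $f'$ is injective.

If $\beta(0)=1$, then $\operatorname{dom}f'\subseteq\Delta$ while $\operatorname{ran}f'\subseteq\operatorname{dom}f$, and $T'$ would be tame by (ii). So $\beta(0)=0$. For some $\Delta_0\in\{\Delta,\emptyset\}$ we then have
$$f'=\{(x,y):f^{-1}(x)=\{y\},\ x\notin\Delta_0\},\qquad\Delta'=\Delta_0\setminus\operatorname{ran}f,\qquad F'=U\setminus(\Delta_0\cup\operatorname{ran}f).$$

*Counting.* Call $T$ *clean* if $f$ is injective and $\Delta\cap\operatorname{ran}f=\emptyset$. Steps of type (a) preserve cleanness. Steps of type (b) always produce a clean relation, and they give $f'=f^{-1}$ when $T$ is already clean.

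Let $\mathcal B(T)$ be the Boolean algebra generated by $\operatorname{dom}f$, $\operatorname{ran}f$, $\Delta$ and $F$. Along a path of non-tame relations, every step except possibly the first of type (b) satisfies
$$f'\in\{f,f^{-1}\}\qquad\text{and}\qquad\mathcal B(T')\subseteq\mathcal B(T).$$
Sequences of steps with this property reach at most $2|\mathcal B(T)|^2\le2^{33}$ relations from a given $T$. So the number of reachable non-tame relations is bounded.

Finally, the first tame relation on any path is either the starting relation or one step away from a reachable non-tame relation. So the number of reachable tame relations is bounded too. ∎

**Proof of Theorem 3.** Each variable-free term agrees with one fixed member of $\{\bot,\top,\mathsf I,\mathsf D\}$ on all domains of size at least 3 [11, Section 4.1]. Taking the two smaller sizes into account, these terms fall into finitely many equivalence classes. Choose a representative of each.

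Let $\Lambda$ be the finite alphabet consisting of complement, converse, and the binary operations with one argument fixed to a representative. Every term with one variable occurrence is equivalent to a word over $\Lambda$ applied to that variable.

On domains of size at least 3, each letter acts as a composition of local maps and $\sigma$. Indeed, union and intersection with a constant are local, as are products with $\bot$ and $\mathsf I$. Also $R\cdot\mathsf D=\overline{\sigma(R)}$ and $R\cdot\top=R\cdot\mathsf D\cdot\mathsf D$. Left products follow by converse, and relative sums by complement.

By Lemma 7, the relations reachable from any $R$ under $\Lambda$ form a deterministic transition system of bounded size with initial state $R$. The same is trivially true on smaller domains. Up to isomorphism there are finitely many such systems. Two words that lead to the same state in each system define the same operation on all relations. So the words over $\Lambda$ define only finitely many operations.

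A term with $k\ge2$ variable occurrences is equivalent to a word applied to $s\circ t$, where $\circ$ is a binary operation and the $k$ occurrences are split nontrivially between $s$ and $t$. By induction, a term with $k\ge1$ occurrences can be assembled from $k$ variables, $k-1$ binary operations and $2k-1$ words. Replacing each word by a shortest equivalent one gives a term of size $O(k)$.

For fixed $k$ and finitely many variables, there are therefore finitely many equivalence classes. The class of a term can be computed bottom-up from a finite table, so equivalence is decidable. ∎

## 8. Three-variable logic

**Proof of Theorem 4.** For a binary predicate $S$, define
$$\begin{aligned}
H_1(x,y)&:=x\ne y\wedge S(y,x),\\
K_n(x,y)&:=\exists z\,\big((x=y\vee z=y)\wedge H_n(x,z)\big),\\
H_{n+1}(x,y)&:=x\ne y\wedge\forall z\,\big((z=x\vee z=y)\to K_n(z,y)\big).
\end{aligned}$$
The last line uses the standard device for merging two occurrences of a formula [4]. Substitutions are made by permuting the names $x,y,z$. Thus each $H_n$ has three variables and exactly one occurrence of $S$.

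Off the diagonal, $K_n$ agrees with $H_n$. On the diagonal, $K_n(y,y)$ says $\exists z\,H_n(y,z)$. Therefore
$$H_{n+1}(x,y)\equiv H_n(x,y)\wedge\exists z\,H_n(y,z).$$
For irreflexive $S$, the formula
$$N_n(x):=\exists y\,H_n(x,y)\wedge\neg\exists y\,H_{n+1}(x,y)$$
says that the longest backward $S$-walk from $x$ has length $n$. It has two occurrences of $S$.

Fix a two-counter machine for which halting from state $0$ with counters $(n,0)$ is undecidable as a problem about $n\ge1$ [9]. Take a unary predicate $Z$ and a binary predicate $Q_i$ for each state $i$. Let $\theta$ be the conjunction of $\exists x\,Z(x)$, $\forall x\exists y\,S(x,y)$, and the universal closures of the following formulas:

- $S(x,y)\to(x\ne y\wedge\neg Z(y))$;
- $S(x,z)\wedge S(y,z)\to x=y$;
- $Q_i(x,y)\wedge S(x,z)\to Q_j(z,y)$, if state $i$ increments the first counter and goes to $j$;
- $Q_i(x,y)\wedge S(z,x)\to Q_j(z,y)$ and $Q_i(x,y)\wedge Z(x)\to Q_l(x,y)$, if state $i$ decrements the first counter and goes to $j$, or goes to $l$ when that counter is zero;
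- the corresponding formulas for the second counter;
- $\neg Q_{\mathrm{halt}}(x,y)$.

Put
$$\theta_n=\theta\wedge\forall x\forall y\,\big(N_n(x)\wedge Z(y)\to Q_0(x,y)\big).$$
This sentence has three variables, and its number of predicate occurrences does not depend on $n$.

If the machine does not halt on $n$, then $\theta_n$ holds in the natural numbers, with $Z$ as zero, $S$ as successor, and the $Q_i$ as the reachable configurations.

Conversely, in any model of $\theta_n$ choose $a_0,a_1,\dots$ with $Z(a_0)$ and $S(a_i,a_{i+1})$. The element $a_0$ has no predecessor, and $a_i$ is the only predecessor of $a_{i+1}$. Hence $N_n(a_n)$ holds, and so does $Q_0(a_n,a_0)$. By induction, $Q_i(a_p,a_q)$ holds for every configuration $(i,p,q)$ of the run. The run therefore never halts. ∎

The number of variables in Theorem 4 is optimal, because two-variable logic with equality is decidable [10].
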